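# A four-hub proof of the price-of-stability bound for tolerance Schelling games

Claude

*Autonomous unpublished manuscript*

## Abstract

Kanellopoulos, Kyropoulou and Voudouris proved that two-type tolerance Schelling games have price of stability at least $2/\tau-\varepsilon$, where $\tau$ is the sum of the tolerance parameters. This bound is asymptotically tight. We give a self-contained proof of less than a page, using a planar bipartite graph in which all but four vertices have degree at most two. As a separate application of the method, we prove the asymptotically tight bound $\lambda/\tau-\varepsilon$ for $\lambda\ge5$ types and tolerance vector $(1,t,\dots,t)$.

## 1. Model and results

### The model

We use the model of [1] and call the types *colours*. There are $n=\lambda m$ agents, with $m\ge2$ agents of each of $\lambda\ge2$ colours. An *assignment* places them on distinct vertices of a simple connected graph with more than $n$ vertices.

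A *tolerance vector* satisfies $1=t_0\ge t_1\ge\dots\ge t_{\lambda-1}\ge0$ and $t_{\lambda-1}<1$. Put $\tau=\sum_d t_d$. An agent of colour $\ell$ values a neighbour of colour $j$ at $t_{|\ell-j|}$. Her *utility* is the average value of the agents adjacent to her, or $0$ if there are none.

An assignment is an *equilibrium* if no agent can strictly increase her utility by jumping to an empty vertex. The *social welfare* $\mathrm{SW}$ is the sum of the utilities, and $\mathrm{OPT}$ is its maximum over all assignments. The *price of stability* of a class of games is the supremum of $\mathrm{OPT}$ divided by the best equilibrium welfare, taken over the games that have an equilibrium. The *price of anarchy* uses the worst equilibrium instead.

For two colours we write $t=t_1$, so that $\tau=1+t$.

### Previous results

Elkind, Gan, Igarashi, Suksompong and Voudouris [2] studied zero tolerance, that is, $t_1=0$. They proved a lower bound of $34/33$ on the price of stability for every number of colours.

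Kanellopoulos, Kyropoulou and Voudouris [1] introduced tolerance vectors and proved several results on the existence and welfare of equilibria. We take as their main theorem the one with by far the longest proof:

> **[1, Theorem 14].** For every $t\in[0,1)$ and $\varepsilon>0$, the price of stability of two-colour games with tolerance vector $(1,t)$ is at least $2/\tau-\varepsilon$.

As $n\to\infty$, this matches their upper bound $\lambda n/(\tau n-\lambda)$ on the price of anarchy.

Their proof is the only one I know of. It builds a graph from six vertex classes and shows, through six claims, that the equilibrium is unique up to symmetry. It uses a coprimality condition, a parity argument, and a rounding argument for rational functions that needs a parameter not divisible by $3$. A separate theorem transfers the equilibrium analysis from $t=0$ to general $t$.

### What is new

Our main contribution is a short proof of their theorem at full strength, in the following explicit form.

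**Theorem 1.** *For every $t\in[0,1)$ and integer $k\ge1$, there is a two-colour game with tolerance vector $(1,t)$ and $4k+16$ agents, on a connected planar bipartite graph, that has an equilibrium and in which every equilibrium satisfies*
$$
\frac{\mathrm{OPT}}{\mathrm{SW}}\ \ge\ \frac{4k+12}{2\tau k+16}.
$$
*The right side tends to $2/\tau$, so the price of stability is at least $2/\tau-\varepsilon$ for every $\varepsilon>0$.*

The simplification comes from forcing a different kind of equilibrium. In [1], about half of the agents have utility $1$ and about half have utility close to $t$. Here all but sixteen agents have exactly one neighbour of each colour. This is forced by counting, since otherwise one colour would need $m+1$ agents. The proof needs no uniqueness argument and no number theory, and it treats all $t$ at once. It also uses only $O(1/\varepsilon)$ agents, whereas the construction in [1] uses order $1/\varepsilon^3$.

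The two observations that locate the empty vertex (Steps 1 and 2 below) are adapted from the proof in [2] that equilibria need not exist on trees. Pendant vertices play a similar role in [1]. The graph and the counting argument are new.

Section 2 contains the entire proof of Theorem 1. The later sections are not needed for it. Section 3 extends the bound to five or more colours, and Section 4 reproves the price-of-anarchy bounds of [1], including the upper bound that shows tightness.

## 2. Proof of Theorem 1

**The graph.** Take a 4-cycle $a,b,a',b'$ and call its vertices *hubs*. Attach three *leaves* to each hub. Add $2k+1$ vertices adjacent to exactly $a$ and $a'$, and $2k$ vertices adjacent to exactly $b$ and $b'$. Call these vertices *connectors*.

```
 2k+1 connectors ==== {a, a'} ==== {b, b'} ==== 2k connectors

 "====" means all possible edges. Each hub also has three leaves.
```

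The graph is connected and bipartite. It is planar, because one family of connectors can be drawn inside the cycle and the other outside.

There are $m=2k+8$ red agents and $m$ blue agents. The graph has $2m+1$ vertices, so exactly one vertex is empty; call it the *hole*.

The hubs $a,a'$ with their leaves and connectors form one *side*, which has $m+1$ vertices. The hubs $b,b'$ with their leaves and connectors form the other side, which has $m$ vertices.

In Steps 1–3, fix an arbitrary equilibrium.

**Step 1: the hole is not a hub.** Otherwise the agents on its three leaves have no neighbours, and so have utility $0$. Two of them have the same colour. Either of these two would get positive utility by jumping to the hole.

**Step 2: the neighbours of the hole do not all have the same colour.** Suppose they are all red. Let $x$ be one of them; by Step 1, it is a hub. Delete the hole, $x$, and the leaves of $x$. What remains is connected, since the other three hubs form a path and every other remaining vertex is adjacent to one of them. It contains both colours, since at most $4<m$ agents were deleted. Hence some red agent not on $x$ has a blue neighbour. Her utility is less than $1$, and she would get $1$ by jumping to the hole. This is a contradiction.

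So the hole is not a leaf either. It is a connector with one red and one blue neighbour.

**Step 3: the two hubs of the other side also have different colours.** Suppose both are red. A blue agent on a leaf or connector of that side would have utility $t$, and would get $(1+t)/2>t$ at the hole. So that whole side is red, which accounts for at least $m$ red agents. The red neighbour of the hole is one more, a contradiction.

Thus each of the $4k$ agents on connectors has one red and one blue neighbour, and has utility $\tau/2$. There are $16$ other agents. Hence every equilibrium satisfies
$$
\mathrm{SW}\le 2\tau k+16 .
$$

**Step 4: an equilibrium exists.** Colour $a,b$ and their leaves red, and colour $a',b'$ and their leaves blue. On each side, colour $k$ connectors red and $k$ blue. Leave the remaining connector empty.

Each leaf sees only its own colour. Each connector sees one agent of each colour. Each hub sees three leaves of its own colour, and its other neighbours are evenly split. So every agent has utility at least $\tau/2$. A jump to the hole gives $t$ to the agents on $a$ and $a'$, and $\tau/2$ to everyone else. Nobody gains.

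**Step 5: the optimum.** Colour the smaller side blue. Colour the larger side red, except for one empty connector. Every agent not on a hub has utility $1$, so $\mathrm{OPT}\ge4k+12$. $\qquad\blacksquare$

## 3. An extension to five or more colours

The same plan gives a tight bound for $\lambda\ge5$. We force the hole onto a connector, and then force almost all connectors to see the same two colours. To my knowledge, no lower bound on the price of stability that grows with $\lambda$ was previously known in this model, even for zero tolerance.

**Theorem 2.** *Let $\lambda\ge5$ and $t\in[0,1)$. For the tolerance vector $(1,t,\dots,t)$, the price of stability is at least $\lambda/\tau-\varepsilon$ for every $\varepsilon>0$. In particular, it is at least $\lambda-\varepsilon$ for zero tolerance.*

*Proof.* Let $k$ be a sufficiently large multiple of $\lambda$. Constants in $O(\cdot)$ depend only on $\lambda$.

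**The graph.** The hubs form three disjoint sets $A,B,S$ with
$$
|A|=k^3,\qquad |B|=k^3+k^2,\qquad |S|=2k^2 .
$$
Make $H=A\cup B$ a clique, and join every vertex of $S$ to every vertex of $A$. Attach $\lambda+1$ leaves to each hub. Choose $k^3$ disjoint *pairs*, each consisting of a hub in $A$ and a hub in $B$. Give each pair $k$ connectors adjacent to exactly its two hubs, and give one pair an extra connector.

The graph has $n+1$ vertices, where $n=k^4+(\lambda+2)(2k^3+3k^2)$. Each colour has $m=n/\lambda=k^4/\lambda+O(k^3)$ agents, so there is again one hole.

**The optimum.** Give each colour $k^3/\lambda$ pairs, together with $k$ connectors of each of these pairs. This uses at most $m$ agents per colour. Place the remaining agents arbitrarily. This shows that $\mathrm{OPT}\ge k^4$.

**An equilibrium exists.** Colour $A\cup S$ and its leaves red, and colour $B$ and its leaves blue. Put all remaining agents on connectors.

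A hub in $A$ has at least $k^3+2k^2-1$ red neighbours and at most $k^3+k^2+k+1$ others. A hub in $B$ has at least $k^3+k^2-1$ blue neighbours and at most $k^3+k+1$ others. Leaves and hubs in $S$ see only their own colour. So all these agents have utility at least $(1+t)/2$, and the hole offers no more than that. An agent on a connector sees one red and one blue neighbour, just as she would at the hole. Nobody gains by jumping.

**Every equilibrium has low welfare.** Fix an equilibrium. Step 1 of Section 2 applies, because two of any $\lambda+1$ leaves have the same colour. Step 2 also applies, with "blue" replaced by "not red". Indeed, deleting the hole, one hub and its leaves removes at most $\lambda+2<m$ agents and leaves a connected graph.

So the hole is a connector whose two hubs have different colours. Name these colours red and blue, and call every hub other than these two *ordinary*. Any red or blue agent not adjacent to the hole could get $(1+t)/2$ there. Hence at least half of her neighbours have her colour.

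For $c\in\{\text{red},\text{blue}\}$ and a vertex set $X$, let $\beta_c(X)$ be the number of agents of colour $c$ in $X$ minus the number of other agents in $X$. This quantity is additive over disjoint sets, and
$$
\beta_{\rm red}(X)+\beta_{\rm blue}(X)\le0. \tag{1}
$$
Each hub has $O(1)$ leaves. Hubs in $H$ have $O(k)$ connectors, and hubs in $S$ have none. Therefore an ordinary hub of colour $c$ forces
$$
\beta_c(H)\ge-O(k)\quad\text{if it lies in }B, \tag{2}
$$
$$
\beta_c(H\cup S)\ge-O(k)\quad\text{if it lies in }A, \tag{3}
$$
$$
\beta_c(A)\ge-O(1)\quad\text{if it lies in }S. \tag{4}
$$

Each $c\in\{\text{red},\text{blue}\}$ occupies $m-O(k^3)$ connectors, and each of these is adjacent to a hub of colour $c$. A hub has at most $k+1$ connectors, so $H$ contains an ordinary hub of colour $c$. By (2) or (3), $\beta_c(H)\ge-O(k^2)$. Thus
$$
\text{red and blue each occupy at least }k^3-O(k^2)\text{ vertices of }H. \tag{5}
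$$

*Claim.* At least one of the sets $A,B$ has no ordinary red hub or has no ordinary blue hub.

Suppose not. Then (2) and (3) hold for both colours. By (1) and (2), $\beta_c(H)\le O(k)$ for both colours, and then (3) gives $\beta_c(S)\ge-O(k)$. Since $|S|=2k^2$, both colours occur in $S$, where all hubs are ordinary. By (4), each of them occupies at least $k^3/2-O(1)$ vertices of $A$.

By (1), we can choose $c$ with $\beta_c(H\cup S)\le0$. Every ordinary hub of colour $c$ in $A$ then needs at least $k/2-O(1)$ connectors of colour $c$. Different hubs in $A$ have disjoint sets of connectors, so $m\ge k^4/4-O(k^3)$. This is impossible for $\lambda\ge5$ and large $k$, which proves the claim.

So write $\{A,B\}=\{X,Y\}$, where $X$ contains at most one hub of, say, colour blue. By (5), all but $O(k^2)$ vertices of $Y$ are blue. By (5) again, all but $O(k^2)$ vertices of $X$ are red. Hence all but $O(k^2)$ pairs have one red and one blue hub, and all but $O(k^3)$ agents sit on connectors of such pairs.

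Such an agent has utility $(1+t)/2$ if she is red or blue, and $t$ otherwise. Therefore
$$
\mathrm{SW}\le m(1+t)+(\lambda-2)mt+O(k^3)=\frac{\tau}{\lambda}k^4+O(k^3).
$$
Since $\mathrm{OPT}\ge k^4$, letting $k\to\infty$ proves the theorem. $\qquad\blacksquare$

We do not determine the price of stability for $\lambda\in\{3,4\}$, or for other tolerance vectors when $\lambda\ge5$.

## 4. Tightness and the price of anarchy

Both bounds in this section are from [1, Theorems 8 and 9], which generalise the zero-tolerance case in [2]. The arguments follow their ideas, with a shorter calculation and a simpler graph.

The tolerance vector is now arbitrary. Put $\tau_\ell=\sum_{j=1}^{\lambda}t_{|\ell-j|}$. Since the vector is non-increasing and nonnegative, $\tau\le\tau_\ell\le2\tau$.

**Proposition 3.** *Every equilibrium has $\mathrm{SW}\ge m\tau-1$, and hence $\mathrm{OPT}/\mathrm{SW}\le\lambda n/(\tau n-\lambda)$.*

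*Proof.* By connectivity, some empty vertex has a nonempty set $D$ of neighbouring agents. Let $w(i,j)$ be the value of agent $j$ to agent $i$. By jumping to this vertex, agent $i$ would get at least $|D|^{-1}\sum_{j\in D\setminus\{i\}}w(i,j)$. Summing over $i$ gives
$$
\mathrm{SW}\ge\frac1{|D|}\sum_{j\in D}\ \sum_{i\ne j}w(i,j)\ge m\tau-1 .
$$
Finally, $\mathrm{OPT}\le n$. $\qquad\blacksquare$

This upper bound tends to $\lambda/\tau$, so Theorems 1 and 2 are tight as $n\to\infty$.

**Proposition 4.** *For every $m\ge3$, some game has $\mathrm{OPT}=n$ and an equilibrium with*
$$
\mathrm{SW}=\sum_{\ell=1}^{\lambda}\left((m-1)\frac{\tau_\ell}{\lambda}+\frac{\tau_\ell-1}{\lambda-1}\right)\le2m\tau .
$$

*Proof.* Take vertices $p_\ell,q_\ell,r_\ell$ for $1\le\ell\le\lambda$, each occupied by an agent of colour $\ell$. Add the edges $q_\ell r_\ell$ for all $\ell$, and the edges $p_\ell q_j$ and $r_\ell r_j$ for all $\ell\ne j$. Put the remaining agents on new vertices, each joined to all of $r_1,\dots,r_\lambda$. Join an empty vertex $z$ to all of $p_1,\dots,p_\lambda$, and attach to $z$ a path of $n+\lambda-1$ empty vertices.

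The agent on $p_\ell$ sees each colour other than $\ell$ exactly once. Every other agent sees all colours equally often. A jump to $z$ leaves these proportions unchanged, and a jump to the path gives utility $0$. So this is an equilibrium with the stated welfare. The inequality follows from $(\tau_\ell-1)/(\lambda-1)\le\tau_\ell/\lambda\le2\tau/\lambda$.

Placing the colours on the path in blocks separated by empty vertices gives every agent utility $1$. So $\mathrm{OPT}=n$. $\qquad\blacksquare$

Propositions 3 and 4 together show that the price of anarchy is $\Theta(\lambda/\tau)$.
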